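\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\tor{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Two-grid approximation of waves in the optimal time]{On the two-grid approximation of multi-dimensional waves: observation and control in the optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Glowinski's two-grid algorithm for the boundary control of the wave equation, discretized in space by finite differences on the unit cube of $\rr^d$, with a coarse mesh size twice the fine one. We prove that it yields uniform observability and convergent controls in every dimension, for every control region satisfying the geometric control condition. For $d\leq 3$ the time required is that of the continuous geometric condition, although the filtered data contain waves of speed $1/\sqrt2$. The same is true in all dimensions when the control acts on $d$ adjacent faces or on the whole boundary. The reason is that interpolation from the coarse grid attaches to each wave packet a spurious companion, which travels along the same ray in the opposite direction. For $d\leq3$ the two speeds add up to at least one, and observing one packet of each pair determines the data.
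\end{abstract}

\maketitle

\section{Introduction, problem formulation and main results}\label{S1}

Let $\Omega=(0,1)^d$, $d\geq1$. On each closed face $F$ of $\Omega$ we fix a relatively open, possibly empty, subset $\Gamma_F$. A control $f$ acts on the union $\Gamma$ of these sets:
\begin{equation}\label{control}
\begin{cases}
y_{tt}-\Delta y=0&\text{in }(0,T)\times\Omega,\\
y=f\mathbf 1_\Gamma&\text{on }(0,T)\times\partial\Omega,\\
y(0)=y^0\in L^2(\Omega),\quad y_t(0)=y^1\in H^{-1}(\Omega).
\end{cases}
\end{equation}
The \textit{exact controllability} problem is to find $f\in L^2((0,T)\times\Gamma)$ such that $y(T)=y_t(T)=0$. The adjoint system is
\begin{equation}\label{adjoint}
u_{tt}-\Delta u=0\ \text{ in }(0,T)\times\Omega,\qquad u=0\ \text{ on }(0,T)\times\partial\Omega.
\end{equation}
Its energy $\mathcal E(u)=\frac12\int_\Omega(|u_t|^2+|\nabla u|^2)\,dx$ is conserved, and it bounds the squared $L^2$-norm of $\partial_\nu u$ on $(0,T)\times\partial\Omega$. By the Hilbert Uniqueness Method (HUM, cf.\ \cite{Lio}), all data in (\ref{control}) can be controlled if and only if the \textit{observability inequality}
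\begin{equation}\label{obs}
\mathcal E(u)\leq C\int_0^T\!\!\int_\Gamma|\partial_\nu u|^2\,d\sigma\,dt
\end{equation}
holds. A function $f$ is a control exactly when
\begin{equation}\label{duality}
\int_0^T\!\!\int_\Gamma f\,\partial_\nu u\,d\sigma\,dt=L(u):=\langle y^1,u(0)\rangle-\langle y^0,u_t(0)\rangle
\end{equation}
for all finite energy solutions of (\ref{adjoint}). The \textit{HUM control} $\tilde f$ is the one of minimal norm. It is the only control of the form $\partial_\nu\tilde u$ with $\tilde u$ such a solution.

The validity of (\ref{obs}) is governed by the \textit{geometric control condition} (GCC) of \cite{BLR}. In the cube, rays become straight lines after unfolding. Let $\tilde\Gamma_j$ be the union of the images of the two sets $\Gamma_F$ with $F\perp e_j$ under the group generated by the reflections in the hyperplanes $\{x_i=l\}$, $1\leq i\leq d$, $l\in\zz$. It is a relatively open subset of $\{x_j\in\zz\}$. A segment of direction $\theta$ \textit{crosses} $\Gamma$ at one of its points if this point belongs to some $\tilde\Gamma_j$ with $\theta_j\neq0$. We say that $\Gamma$ \textit{satisfies the GCC in time} $T_0$ if every closed segment of $\rr^d$ of length $T_0$ crosses $\Gamma$. The two standard examples are the $d$ adjacent faces $\{x_j=1\}$, with $T_0=2\sqrt d$, and the whole boundary, with $T_0=\sqrt d$. In both, (\ref{obs}) fails for $T<T_0$, because solutions can be concentrated along rays (cf.\ \cite{Ral}).

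For the finite difference approximation with mesh size $h$, inequality (\ref{obs}) is not uniform in $h$, for any $T$, since some high frequency waves have vanishing group velocity (cf.\ \cite{InfZua}, \cite{Zua}, \cite{BMZ}). Uniformity can be restored by truncating the Fourier expansion; we refer to the survey \cite{EZ}, and to \cite{LW} for recent results on high-order fully discrete schemes. The \textit{two-grid algorithm} of Glowinski \cite{Glo} needs no Fourier decomposition. The equation is solved on the grid of size $h$, but the adjoint data are interpolated from the grid of size $2h$. The method was introduced on the basis of experiments in the square. To our knowledge, the following is what has been proved about it for finite differences.
\begin{itemize}
\item In one dimension, where $T_0=2$, Negreanu and Zuazua \cite{NZ} obtained uniform observability for $T>4$. Loreti and Mehrenberger \cite{LM} reduced this to $T>2\sqrt2$. They showed that this value is optimal when the two-grid data are prescribed at the \textit{center} of the observation interval.
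\item In the square observed on two adjacent sides, where $T_0=2\sqrt2$, Ignat and Zuazua \cite{IZ} obtained uniform observability for $T>4$, but with a coarse grid of size $4h$.
\end{itemize}
The argument of \cite{IZ} isolates the low modes through their time frequency, which has to stay below the frequency $2/h$ of the first stationary mode. The low modes of the grid of size $2h$ reach this value for $d=2$ and exceed it for $d\geq3$. Thus the convergence of the algorithm with its original mesh ratio was left open in several dimensions. Its minimal time, with the data prescribed at an \textit{endpoint} of the interval as the algorithm requires, was not known even for $d=1$.

In this article we answer both questions. For the coarse grid of size $2h$, we prove uniform observability and strong convergence of the discrete controls to $\tilde f$ in the following cases (Theorems \ref{ThObs} and \ref{ThConv}):
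\begin{itemize}
\item for $d\leq3$, any $\Gamma$ satisfying the GCC in time $T_0$, and any $T>T_0$;
\item for $d\geq4$, any such $\Gamma$ and $T>T_0/\kappa_d$, with an explicit $\kappa_d>1/\sqrt2$;
\item for all $d$, the two standard examples and any $T>T_0$.
\end{itemize}
These statements concern multilinear interpolation. The optimal time is also obtained for piecewise linear interpolation on triangles, in the square controlled on its whole boundary.

Our starting point is the analysis of quadratic finite elements in one dimension by Marica and Zuazua \cite{MZ}. They write the bi-grid constraint as linear relations between Fourier coefficients lying in different parts of the spectrum, with weights that vanish at the pathological frequencies. They also note that acoustic and optic packets move in opposite directions. (The splitting of two-grid data into several packets is described in \cite{MZ2} as well.) In \cite{MZ} the relations serve to bound the spurious components by the physical ones. We localize them in space and use them in both directions. A physical packet that is too slow to reach $\Gamma$ is then detected through a spurious one, which leaves from the same point and explores the other half of the ray.

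\textbf{Section \ref{S2}} describes the scheme and the algorithm. In \textbf{Section \ref{S3}} we derive the relations between Fourier coefficients and bound the relative speed of the two packets. In \textbf{Section \ref{S4}} these relations are localized by means of a variant of the defect measures of G\'erard \cite{Ger} and Tartar \cite{Tar}, \cite{Tar2}; for such measures on lattices, see Maci\`a \cite{Mac}. \textbf{Section \ref{S5}} contains the observability inequality. Its proof follows the compactness--uniqueness scheme of \cite{BLR} and uses extension by zero across the boundary, as in \cite{GL}. In \textbf{Section \ref{S6}} we prove the convergence of the controls and the optimality of the time. \textbf{Section \ref{S7}} lists some questions that remain open.

\section{The finite difference scheme and the two-grid algorithm}\label{S2}

Let $h=1/(2M)$ with $M\geq2$ an integer, and $\Omega_h=\Omega\cap h\zz^d$. For real functions on $\Omega_h$, extended by zero to $\partial\Omega$, set $(u,\phi)_h=h^d\sum_{\Omega_h}u\phi$. The discrete adjoint system is
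\begin{equation}\label{scheme}
u_{tt}=\Delta_hu:=\frac1{h^2}\sum_{j=1}^d\big(u(x+he_j)-2u(x)+u(x-he_j)\big),\qquad x\in\Omega_h.
\end{equation}
For $d=2$ this is also the $P_1$ finite element scheme with lumped mass on the uniform triangulation. It conserves the energy
$$\mathcal E_h(u)=\tfrac12(u_t,u_t)_h-\tfrac12(\Delta_hu,u)_h.$$
At a node $x\in\Gamma_F$ we put $\partial_\nu^hu(x)=-u(x-h\nu_F)/h$, where $\nu_F$ is the outer normal to $F$, and we observe
$$\mathcal O_h(u)=\int_0^Th^{d-1}\sum_F\sum_{x\in\Gamma_F\cap h\zz^d}|\partial^h_\nu u(t,x)|^2\,dt.$$
We identify $\partial_\nu^hu$ with the function on $\partial\Omega$ that takes these values on the $(d-1)$-cubes of side $h$ centered at the nodes of $\Gamma$, and vanishes elsewhere.

\textbf{The two-grid spaces.} Let $\mathcal S_h$ be the space of grid functions that vanish on $\partial\Omega$ and are multilinear on each cell of the coarse grid $2h\zz^d$. For $d=2$, let $\mathcal S_h^\triangle$ be the analogous space of functions that are affine on the triangles obtained by cutting the coarse cells in the direction $(1,1)$. We look for $h_0,C>0$ such that
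\begin{equation}\label{obsh}
\mathcal E_h(u)\leq C\,\mathcal O_h(u)\qquad\text{for all }h\leq h_0,
\end{equation}
for all solutions of (\ref{scheme}) with $u(0),u_t(0)\in\mathcal S_h$ (or $\mathcal S_h^\triangle$). By time reversal, it is equivalent to impose this constraint at $t=T$.

\textbf{The discrete controls.} Given $y_h^0,y_h^1$, the algorithm minimizes
\begin{equation}\label{Jh}
\mathcal J_h(u)=\tfrac12\mathcal O_h(u)-L_h(u),\qquad L_h(u):=(y_h^1,u(0))_h-(y_h^0,u_t(0))_h,
\end{equation}
over the solutions of (\ref{scheme}) with $u(T),u_t(T)$ in the two-grid space. Under (\ref{obsh}) there is a unique minimizer $\tilde u_h$, and $f_h:=\partial^h_\nu\tilde u_h$ satisfies
\begin{equation}\label{EL}
\int_0^T\!\!\int_{\partial\Omega}f_h\,\partial_\nu^hu\,d\sigma\,dt=L_h(u)
\end{equation}
for all $u$ in the same class. Let $y_h$ solve the scheme with initial data $(y^0_h,y^1_h)$ and boundary values $f_h$. Summation by parts shows that (\ref{EL}) means that $y_h(T)$ and $y_{h,t}(T)$ are orthogonal to the two-grid space.

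\section{Fourier analysis of two-grid data}\label{S3}

From now on, grid functions are extended so as to be odd and $2$-periodic in each variable. Solutions of (\ref{scheme}) then solve the same equation on the whole grid $G_h$ of the torus $\tor=(\rr/2\zz)^d$. We shall also need functions on $G_h$ that are not odd. We write
$$\langle z,y\rangle=\Big(\frac h2\Big)^d\sum_{G_h}z\bar y,\qquad z(x)=\sum_{\xi\in\pi h\zz^d/2\pi\zz^d}\hat z(\xi)e^{i\xi\cdot x/h},$$
so that $\|z\|^2=\sum|\hat z(\xi)|^2$. The operator $b(hD)$ multiplies $\hat z(\xi)$ by $b(\xi)$, and $|\xi|$ denotes the distance from $\xi$ to $2\pi\zz^d$.

\textbf{Dispersion relation and group velocity.} We have $-\Delta_h=A_h^2$, where $A_h=\lambda(hD)/h$ and
$$\lambda(\xi)=2\Big(\sum_{j=1}^d\sin^2\frac{\xi_j}2\Big)^{1/2},\qquad v(\xi):=\nabla\lambda(\xi)=\frac{(\sin\xi_1,\dots,\sin\xi_d)}{\lambda(\xi)}.$$
Note that $|v|\leq1$ and $\lambda(\xi)\geq2|\xi|/\pi$. To a real function $u(t)$ on $G_h$ we associate $z=A_hu+iu_t$. Then
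\begin{equation}\label{halfwave}
z_t+iA_hz=i(u_{tt}-\Delta_hu),\qquad\|z\|^2=\|A_hu\|^2+\|u_t\|^2.
\end{equation}
For solutions of (\ref{scheme}), $z(t)=e^{-itA_h}z(0)$ and $\|z\|^2=2\mathcal E_h(u)$.

\textbf{The relations between aliases.} A function $\phi$ on $G_h$ that is multilinear on the coarse cells satisfies $\phi=w(hD)(2^d\mathbf 1_{2h\zz^d}\phi)$, where
$$w(\xi)=\prod_{j=1}^d\cos^2\frac{\xi_j}2.$$
For the interpolation on triangles, $w$ is replaced by
\begin{equation}\label{wtri}
w^\triangle(\xi)=\cos\frac{\xi_1}2\cos\frac{\xi_2}2\cos\frac{\xi_1+\xi_2}2=w(\xi)-\frac14\sin\xi_1\sin\xi_2.
\end{equation}
The Fourier coefficients of a function carried by the coarse grid are $\pi\zz^d$-periodic. Hence, if $u^0,u^1$ are real and interpolated from the coarse grid of $\tor$, then $z=A_hu^0+iu^1$ satisfies
\begin{equation}\label{alias}
\hat z=w\,(\lambda F^0+iF^1),\qquad\hat{\bar z}=w\,(\lambda F^0-iF^1),
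\end{equation}
with $\pi\zz^d$-periodic $F^0,F^1$, and with $w^\triangle$ in place of $w$ for triangles. Thus two numbers determine all the coefficients in the \textit{class} $\xi+\pi\zz^d$. This plays the role of the identities of \cite[Section 6]{MZ}.

\textbf{The companion frequency.} Every class other than $\pi\zz^d$ meets $B:=[-\pi/2,\pi/2]^d\setminus\{0\}$. For $\xi\in B$ set
$$\xi^*=\xi+\pi\sum_{j:\,\xi_j\neq0}e_j,\qquad\beta(\xi)=\frac{\lambda(\xi)}{\lambda(\xi^*)},$$
and let
$$\kappa_d=\min\Big\{1,\ \frac1{\sqrt2}\Big(1+\frac1{\sqrt{2d-1}}\Big)\Big\}.$$
Observe that $\kappa_d=1$ for $d\leq3$.

\begin{proposition}\label{PropSpeed}
For all $\xi\in B$ we have $w(\xi)w(\xi^*)\neq0$ and $v(\xi^*)=-\beta(\xi)v(\xi)$. Moreover,
\begin{equation}\label{speed}
(1+\beta(\xi))\,|v(\xi)|\geq\kappa_d,\qquad(1+\beta(\xi))\max_j|v_j(\xi)|\geq\frac1{\sqrt d}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropSpeed}]
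No component of $\xi$ or $\xi^*$ equals $\pi$ modulo $2\pi$, and $\sin\xi_j^*=-\sin\xi_j$ for all $j$. This gives the first two claims.

Put $s_j=|\sin(\xi_j/2)|$, $c_j=\cos(\xi_j/2)$ and $r=\sum s_j^2$. Then $s_j^2\leq\min\{r,1/2\}$, $|v_j|=s_jc_j/\sqrt r$ and $\lambda(\xi^*)^2\leq4\sum c_j^2=4(d-r)$. Therefore
$$\beta\geq\sqrt{\frac r{d-r}},\qquad|v|^2\geq\min_jc_j^2\geq1-\min\{r,1/2\}.$$
If $r\geq1/2$, then $(1+\beta)|v|\geq(1+(2d-1)^{-1/2})/\sqrt2$. If $r\leq1/2$, then
$$(1+\beta)|v|\geq p(r):=\sqrt{1-r}+\sqrt{\frac{r(1-r)}{d-r}}.$$
The last quotient equals $r+d-1-d(d-1)/(d-r)$, so $p$ is concave on $[0,1/2]$. Hence $p(r)\geq\min\{p(0),p(1/2)\}=\kappa_d$.

For the second inequality, choose $j$ with $s_j$ maximal, so that $r\leq ds_j^2\leq d/2$. The function $r^{-1/2}+(d-r)^{-1/2}$ decreases on $(0,d/2]$. Thus
$$(1+\beta)|v_j|\geq s_jc_j\Big(\frac1{\sqrt r}+\frac1{\sqrt{d-r}}\Big)\geq\frac{c_j+s_j}{\sqrt d}\geq\frac1{\sqrt d}.\qedhere$$
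\end{proof}

\begin{remark}
For $d=1$ the two speeds are $\cos(\xi/2)$ and $|\sin(\xi/2)|$. The first one decreases to $1/\sqrt2$ on $B$, which accounts for the time $2\sqrt2$ in \cite{LM}. Their sum is never smaller than one.
\end{remark}

\section{Propagation of the high frequencies}\label{S4}

We treat together all wave numbers that tend to infinity, whether or not they are of order $1/h$. Let $K$ be the closure of the graph of $v$ in $(\rr/2\pi\zz)^d\times\rr^d$. This compact space is the torus of frequencies with the origin replaced by the unit sphere $\mathbb S$ of directions. We still denote its points by $\xi$. The velocity $v$ is continuous on $K$, and $v(\theta)=\theta$ on $\mathbb S$. For $b\in C(K)$, the operator $b(hD)$ is taken to annihilate the constants.

Let $h=h_n\to0$. A sequence $z_n$ of functions on $G_{h_n}$ is called \textit{oscillating} if it is bounded and $\hat z_n(h_nk)\to0$ for every fixed $k\in\pi\zz^d$. This property is preserved by $b(hD)$, by $e^{-itA_h}$ and by multiplication by continuous functions.

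\begin{proposition}\label{PropMeasure}
Let $z_n$ be oscillating, $a\in C(\tor)$, $b\in C(K)$ and $\chi\in C^\infty(\tor)$. Then $[A_h,\chi]$ is bounded uniformly in $h$, and
\begin{equation}\label{comm}
\|[a,b(hD)]z_n\|\to0,\qquad\big\|[A_h,\chi]z_n+i\nabla\chi\cdot v(hD)z_n\big\|\to0.
\end{equation}
After extraction of a subsequence, there is a positive measure $\mu$ on $\tor\times K$, \emph{the measure of $z_n$}, such that for all $a,b$
\begin{equation}\label{measure}
\langle a\,b(hD)z_n,z_n\rangle\to\int ab\,d\mu,\qquad\|a\,b(hD)z_n\|^2\to\int|ab|^2\,d\mu.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] the measure of $e^{-itA_h}z_n$ is the image of $\mu$ under $(x,\xi)\mapsto(x+tv(\xi),\xi)$;
\item[(ii)] if $z_n=A_hu_n^0+iu_n^1$, where $u_n^0,u_n^1$ are real and vanish in an open set $O$, then $\|az_n\|\to0$ whenever $\supp a\subset O$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropMeasure}]
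Fix $m\in\pi\zz^d$. Since $|\nabla v(\xi)|\leq C/|\xi|$, the quantities
\begin{equation}\label{shift}
b(\xi+hm)-b(\xi),\qquad\frac{\lambda(\xi+hm)-\lambda(\xi)}h-m\cdot v(\xi)
\end{equation}
tend to zero uniformly on $\{|\xi|\geq Rh\}$ as $R\to\infty$ and $h\to0$. They are bounded everywhere, the second one by $2|m|$. For fixed $R$, the modes $|\xi|<Rh$ carry a vanishing part of $\|z_n\|$. As $b(hD)e^{im\cdot x}=e^{im\cdot x}b(hD+hm)$, we obtain (\ref{comm}) for $a=\chi=e^{im\cdot x}$. The general case follows by uniform approximation of $a$ and by summing the Fourier series of $\chi$. That sum also gives the bound on $[A_h,\chi]$.

By separability, the left-hand side of the first limit in (\ref{measure}) converges along a subsequence to a bounded bilinear form on $C(\tor)\times C(K)$. For $a,b\geq0$ it equals $\|\sqrt a\,\sqrt b(hD)z_n\|^2+o(1)$, by (\ref{comm}). The form is thus positive, and so it is given by a positive measure on the product (cf.\ \cite{Tar}). The second limit follows from the first one and (\ref{comm}).

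For (i) it suffices to take $a=e^{im\cdot x}$, and to apply (\ref{shift}) to the identity
$$e^{itA_h}e^{im\cdot x}e^{-itA_h}=e^{im\cdot x}\exp\big(it(\lambda(hD+hm)-\lambda(hD))/h\big).$$
For (ii), write $A_h=\sum_jb_j(hD)\partial_j^+$. Here $\partial_j^+$ is the forward difference quotient and $b_j=(e^{-i\xi_j}-1)/\lambda\in C(K)$. The sequences $\partial_j^+u_n^0$ are oscillating, and they vanish on $\supp a$ for large $n$. We conclude by (\ref{comm}).
\end{proof}

Two consequences will be used without further mention. First, $(x,\xi)\notin\supp\mu$ if and only if $\|a\,b(hD)z_n\|\to0$ for all $a,b$ supported close enough to $x$ and $\xi$. Second, the measure of $\bar z_n$ is the image of $\mu$ under $\xi\mapsto-\xi$.

The next result is the localized form of (\ref{alias}).

\begin{proposition}\label{PropAlias}
Let $z_n$ be an oscillating sequence of the form (\ref{alias}), with measure $\mu$.
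\begin{enumerate}
\item[(i)] Let $x\in\tor$, and let $\eta,\eta'$ belong to a class $\xi+\pi\zz^d\neq\pi\zz^d$, with $w(\eta)w(\eta')\neq0$. If neither $(x,\eta)$ nor $(x,-\eta')$ belongs to $\supp\mu$, then $\{x\}\times(\xi+\pi\zz^d)$ does not meet $\supp\mu$. The same holds with $w^\triangle$ in place of $w$.
\item[(ii)] We have $\mu(\tor\times\{\eta\})=0$ for every $\eta\in\pi\zz^d\setminus2\pi\zz^d$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropAlias}]
(i) For small $\zeta$, the numbers $\hat z_n(\eta+\zeta)$ and $\hat{\bar z}_n(\eta'+\zeta)$ are linear combinations of $F^0(\xi+\zeta)$ and $F^1(\xi+\zeta)$. The determinant of this system is
$$-i\,w(\eta+\zeta)\,w(\eta'+\zeta)\big(\lambda(\eta+\zeta)+\lambda(\eta'+\zeta)\big)\neq0.$$
Let $\eta''$ be any element of the class, and let $b$ be supported near $\eta''$. Solving the system and inserting the result in (\ref{alias}), we get
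$$b(hD)z_n=e^{i(\eta''-\eta)\cdot x/h}\,b_1(hD)z_n+e^{i(\eta''-\eta')\cdot x/h}\,b_2(hD)\bar z_n.$$
The functions $b_1,b_2$ are continuous, independent of $n$, and supported near $\eta$ and $\eta'$ respectively. After multiplication by a function supported near $x$, both terms on the right tend to zero.

(ii) For small $\zeta$, (\ref{alias}) gives $|\zeta||F^0(\zeta)|+|F^1(\zeta)|\leq C(|\hat z_n(\zeta)|+|\hat{\bar z}_n(\zeta)|)$. Since $w(\eta+\zeta)\leq C|\zeta|^2$, it follows that $\sum_{|\zeta|\leq r}|\hat z_n(\eta+\zeta)|^2\leq Cr^2\|z_n\|^2$ for small $r$. Let $n\to\infty$ and then $r\to0$.
\end{proof}

\section{Discrete observability inequality: the optimal time}\label{S5}

We can now state our main result.

\begin{theorem}\label{ThObs}
Inequality (\ref{obsh}) holds for initial data in $\mathcal S_h\times\mathcal S_h$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma$ satisfies the GCC in time $T_0$ and $T>T_0/\kappa_d$; for $d\leq3$ this means $T>T_0$;
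\item[(b)] $d$ is arbitrary, and either $\Gamma$ consists of the faces $\{x_j=1\}$, $1\leq j\leq d$, and $T>2\sqrt d$, or $\Gamma=\partial\Omega$ and $T>\sqrt d$.
\end{enumerate}
It also holds for initial data in $\mathcal S^\triangle_h\times\mathcal S^\triangle_h$ when
\begin{enumerate}
\item[(c)] $d=2$, $\Gamma=\partial\Omega$ and $T>\sqrt2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The data interpolated from the grid of size $4h$ belong to $\mathcal S_h$. Thus, in the setting of \cite{IZ}, the time is also lowered from $4$ to $2\sqrt2$. For $d=1$ we obtain $T>2$. This agrees with the optimality of $2\sqrt2$ on $(-T/2,T/2)$ shown in \cite{LM}. On a centered interval the companion only runs over a part of the ray already covered by the physical packet.
\end{remark}

In all three cases $\Gamma$ satisfies the GCC in some time $T_0<T$. Throughout this section, $u_n$ is a sequence of solutions of (\ref{scheme}) such that
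\begin{equation}\label{sequence}
h=h_n\to0,\qquad\mathcal E_h(u_n)=1,\qquad\mathcal O_h(u_n)\to0.
\end{equation}
We pass to subsequences freely. For $J\subset\{1,\dots,d\}$ we put
$$S_J=\{x\in\tor:\ 0<x_j<1\text{ for }j\in J\},\qquad u_n^J=\mathbf 1_{S_J}u_n,\qquad z_n^J=A_hu_n^J+iu^J_{n,t}.$$
The index is omitted when $J=\emptyset$. Since $u_n$ vanishes on $\partial S_J$, multiplication by $\mathbf 1_{S_J}$ does not increase the energy. It also preserves multilinearity on the coarse cells.

The proof relies on two auxiliary results, in which no two-grid assumption is made.

\begin{proposition}\label{PropWeak}
Under (\ref{sequence}), the sequence $z^J_n(t)$ is oscillating for all $t$ and $J$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropWeak}]
Along a subsequence, the Fourier coefficients of $z_n(0)$ at each fixed $k\in\pi\zz^d$ converge. Since $\lambda(hk)/h\to|k|$, their limits define an odd, finite energy solution $u$ of the wave equation on $\tor$. We must show that $u=0$.

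On $\{x_j\in\zz\}$, by oddness, the discrete normal derivative is up to sign the centered difference quotient
\begin{equation}\label{centered}
\partial_j^cu_n=\tfrac i2\,v_j(hD)(z_n+\bar z_n).
\end{equation}
Take $\phi\in C_c^\infty((0,T)\times\tilde\Gamma_j)$, and expand $\int_0^Th^{d-1}\sum_{\tilde\Gamma_j}\phi\,\partial_j^cu_n\,dt$ as a sum over $k\in\pi\zz^d\cap(-\pi/h,\pi/h]^d$. As $\lambda(hk)/h\geq2|k|/\pi$, integration by parts in $t$ bounds the $k$-th term by $C(1+|k|)^{-d-1}$, uniformly in $n$. Hence the sum converges to the pairing of $\phi$ with the trace of $\partial_ju$. By (\ref{sequence}) this limit is zero. So the Cauchy data of $u$ vanish on $(0,T)\times\tilde\Gamma_j$, for each $j$.

We use the Holmgren--John theorem \cite{John}: a solution of the wave equation with zero Cauchy data on $(0,T)\times\Sigma$, where $\Sigma$ is relatively open in a hyperplane, vanishes wherever $\operatorname{dist}(x,\Sigma)<\min\{t,T-t\}$. The GCC, applied to a segment centered at $x$, shows that every $x$ is within distance $T_0/2<T/2$ of some $\tilde\Gamma_j$. Thus $u$ vanishes for $t$ near $T/2$, and $u=0$.

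It follows that $z_n(t)$, $u_n(t)$ and $u_{n,t}(t)$ are oscillating. The function $\mathbf 1_{S_J}$ can be approximated by continuous ones in the grid norms, uniformly for large $n$. Therefore $u_n^J(t)$ and $u^J_{n,t}(t)$ are oscillating too, and so is the bounded sequence $z^J_n(t)$.
\end{proof}

Let $\mu_t^J$ be the measure of $z_n^J(t)$. By Proposition \ref{PropMeasure}(ii), it is carried by $\overline{S_J}\times K$ and coincides with $\mu_t$ on $S_J\times K$. The second auxiliary result says that it does not charge waves about to hit $\Gamma$. It is essential that the starting point may lie on the boundary and that $t_0=0$ is allowed.

\begin{proposition}\label{PropExit}
Assume (\ref{sequence}). Let $J\neq\emptyset$, $0\leq t_0<t_1\leq T$ and $(x,\xi)\in\overline{S_J}\times K$, with $v_j(\xi)\neq0$ for all $j\in J$. Suppose that the path $x+tv(\xi)$, $0\leq t\leq t_1-t_0$, ends outside $\overline{S_J}$. Suppose also that, for each $j\in J$, it meets $\{x_j\in\zz\}$ only at points of $\tilde\Gamma_j$. Then $(x,\xi)\notin\supp\mu^J_{t_0}$.
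\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropExit}]
The function $u^J_n$ solves the scheme except at the nodes of $\partial S_J$. Evaluating $\Delta_hu_n^J$ at these nodes and using (\ref{halfwave}), we find
\begin{equation}\label{source}
\partial_tz_n^J+iA_hz_n^J=-\frac ih\sum_{j\in J}g_{n,j},
\end{equation}
where $g_{n,j}$ is carried by $\{x_j\in\zz\}$ and $|g_{n,j}|\leq|\partial^c_ju_n|$ there.

Choose a real $\chi\in C^\infty(\tor)$, equal to one near the path, with $\supp\chi\cap\{x_j\in\zz\}\subset\tilde\Gamma_j$ for $j\in J$. Choose continuous $a,b\geq0$ with $a(x)b(\xi)>0$ and with supports so small that:
\begin{itemize}
\item all paths of duration $t_1-t_0$ issued from $\supp a\times\supp b$ stay in the interior of $\{\chi=1\}$ and end outside $\overline{S_J}$;
\item the nonzero frequencies in $\supp b$ lie in a convex set on which $|v_j|\geq c>0$ for all $j\in J$. This set is a small cube if $\xi\notin\mathbb S$, and a small truncated cone if $\xi\in\mathbb S$.
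\end{itemize}
Our test function is the free wave $y_n(t)=e^{-i(t-t_0)A_h}\,b(hD)\big(a\,z_n^J(t_0)\big)$. By (\ref{source}),
\begin{equation}\label{green}
\Big[\langle z^J_n,\chi y_n\rangle\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\langle z_n^J,i[A_h,\chi]y_n\rangle\,dt-\frac ih\sum_{j\in J}\int_{t_0}^{t_1}\langle g_{n,j},\chi y_n\rangle\,dt.
\end{equation}

The measure of $y_n(t)$ is obtained by transporting $a^2b^2\mu^J_{t_0}$. At $t=t_1$ it is carried by a compact set lying outside $\overline{S_J}\times K$. Hence $\langle z_n^J,\chi y_n\rangle(t_1)\to0$, by Proposition \ref{PropMeasure}(ii). For each $t\in[t_0,t_1]$, $\nabla\chi$ vanishes on the support of this measure. So the first integral in (\ref{green}) tends to zero, by (\ref{comm}) and dominated convergence.

For the last term we need the trace estimate
\begin{equation}\label{trace}
\int_{t_0}^{t_1}h^{d-1}\sum_{x\in G_h,\ x_j\in\zz}|y_n(t,x)|^2\,dt\leq C,\qquad j\in J.
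\end{equation}
On each of the two hyperplanes, apply Parseval's identity in the variables other than $x_j$. For each tangential frequency we are left with a sum $\sum_{\xi_j}\alpha(\xi_j)e^{-it\lambda(\xi)/h}$. By the choice of $b$, its exponents $\lambda(\xi)/h$ are separated by a gap of at least $c\pi$. The direct Ingham inequality (cf.\ \cite{KL}) bounds the squared $L^2(t_0,t_1)$-norm of such a sum by $C\sum|\alpha(\xi_j)|^2$, with $C$ depending only on $T$ and on the gap. Adding these bounds gives (\ref{trace}).

Since $\chi g_{n,j}$ is carried by $\tilde\Gamma_j$, the last term of (\ref{green}) is at most $C\,\mathcal O_h(u_n)^{1/2}$ in modulus, and tends to zero. We conclude that
$$\int ab\,d\mu^J_{t_0}=\lim_n\,\langle z_n^J,\chi y_n\rangle(t_0)=0.\qedhere$$
\end{proof}

\begin{corollary}\label{CorCross}
Assume (\ref{sequence}). If the path $x+tv(\xi)$ crosses $\Gamma$ at a time $t_*\in(0,T)$, then $(x,\xi)\notin\supp\mu_0$.
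\end{corollary}

\begin{proof}[Proof of Corollary \ref{CorCross}]
Let the crossing take place on $\tilde\Gamma_j$, and take $t_0<t_*<t_1$ close to $t_*$. Both $\mu_0$ and $\tilde\Gamma_j$ are invariant under the reflection $R_j:(x_j,\xi_j)\mapsto(-x_j,-\xi_j)$. So we may assume that $x_0:=x+t_0v(\xi)\in S_{\{j\}}$. Proposition \ref{PropExit} gives $(x_0,\xi)\notin\supp\mu^{\{j\}}_{t_0}$, and near this point $\mu_{t_0}^{\{j\}}=\mu_{t_0}$. It remains to apply Proposition \ref{PropMeasure}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThObs}]
If (\ref{obsh}) fails, there is a sequence with two-grid initial data that satisfies (\ref{sequence}). We fix a subsequence along which all the measures $\mu_0^J$ exist. The total mass of $\mu_0$ is $2$, and we shall prove that $\mu_0=0$.

In Steps I--III we assume (a) or (b). We use only that the initial data are at distance $o(1)$ from $\mathcal S_h\times\mathcal S_h$ in the energy norm. An error of this size does not change the measures, so Proposition \ref{PropAlias} applies to each $\mu_0^J$.

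\textbf{Step I - The class of the origin.} On $\mathbb S$ the speed is one. Since $T>T_0$, each path with $\xi\in\mathbb S$ crosses $\Gamma$ at a time in $(0,T)$. By Corollary \ref{CorCross}, $\mu_0(\tor\times\mathbb S)=0$. The other points of $\pi\zz^d$ carry no mass, by Proposition \ref{PropAlias}(ii). It remains to show that
\begin{equation}\label{claim}
\big(\{x\}\times(\xi+\pi\zz^d)\big)\cap\supp\mu_0=\emptyset\qquad\text{for all }x\in\tor,\ \xi\in B.
\end{equation}

\textbf{Step II - Packets that do not start on $\Gamma$.} Assume that there is no $j$ with $\xi_j\neq0$ and $x\in\tilde\Gamma_j$. Consider the open segment
$$I(x,\xi)=\{x+tv(\xi):\ -\beta(\xi)T<t<T\}.$$
In case (a), its length exceeds $T_0$, by the first inequality in (\ref{speed}). In case (b), by the second one, its projection on some coordinate axis is longer than $2$ (adjacent faces) or than $1$ (whole boundary). In either case it crosses $\Gamma$, and by our assumption it does so at some $t\neq0$.

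If $t>0$, Corollary \ref{CorCross} gives $(x,\xi)\notin\supp\mu_0$. If $t<0$, the crossing point is $x+(|t|/\beta)v(\xi^*)$ with $|t|/\beta<T$, and so $(x,\xi^*)\notin\supp\mu_0$. Thus $(x,\eta)\notin\supp\mu_0$ for some $\eta\in\{\xi,\xi^*\}$.

The same reasoning applies to $-\xi$, whose companion is $-\xi^*$. It gives $(x,-\eta')\notin\supp\mu_0$ for some $\eta'\in\{\xi,\xi^*\}$. Since $w(\xi)w(\xi^*)\neq0$, Proposition \ref{PropAlias}(i) yields (\ref{claim}).

\textbf{Step III - Packets that start on $\Gamma$.} Now let $x\in\tilde\Gamma_j$ and $\xi_j\neq0$. We work with $\mu_0^{\{j\}}$, which distinguishes between the two sides of the hyperplane. The components $v_j(\xi)$ and $v_j(\xi^*)$ are nonzero and have opposite signs. Hence one of the velocities $v(\xi),v(\xi^*)$ points out of $S_{\{j\}}$ at $x$, and so does one of $v(-\xi),v(-\xi^*)$.

Proposition \ref{PropExit}, with $t_0=0$ and $t_1$ small, excludes the two corresponding points from $\supp\mu_0^{\{j\}}$. By Proposition \ref{PropAlias}(i), this support does not meet $\{x\}\times(\xi+\pi\zz^d)$. The same is true with $R_j\xi$ in place of $\xi$. Finally, $R_jx=x$ in $\tor$ and
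$$z_n=z_n^{\{j\}}-z_n^{\{j\}}\circ R_j.$$
This gives (\ref{claim}) and completes the proof in cases (a) and (b).

\textbf{Step IV - Interpolation on triangles.} Assume (c), and take $J=\{1,2\}$. Then $u^J_n$ is the extension of $u_n|_\Omega$ by zero, and $z_n^J(0)$ satisfies (\ref{alias}) with $w^\triangle$.

Consider a class on which $\sin\xi_1\sin\xi_2\neq0$. It has a representative $\xi\in B$ different from $\pm(\pi/2,\pi/2)$, because these two points are in the class of $(\pi/2,-\pi/2)$. For this representative, (\ref{wtri}) gives $w^\triangle(\xi)w^\triangle(\xi^*)\neq0$. For $x\in\overline\Omega$, the segment $I(x,\xi)$ is longer than the diameter $\sqrt2$ of $\Omega$. So one of the two paths issued from $(x,\xi)$ and $(x,\xi^*)$ leaves $\overline\Omega$ before time $T$. The same holds for $-\xi$. We apply Proposition \ref{PropExit}, with $t_0=0$ and $t_1$ slightly larger than the exit time, and then Proposition \ref{PropAlias}(i). This shows that the class does not meet $\supp\mu_0^J$. Consequently,
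$$\int q\,d\mu_0^J=0,\qquad q:=\frac{\sin^2\xi_1\sin^2\xi_2}\rho,\qquad\rho:=\sin^2\xi_1+\sin^2\xi_2,$$
where $q$ is extended by zero to a continuous function on $K$.

We compare the data with the bilinear interpolants of their coarse values. The values of $w^\triangle$ at the four points of a class add up to one, and $\lambda^2\geq\rho$. Therefore the part of the energy of the data carried by a class is at least $c\rho\,(|F^0|^2+|F^1|^2)$. By (\ref{wtri}), the corresponding part of the energy of the difference is at most $C\sin^2\xi_1\sin^2\xi_2\,(|F^0|^2+|F^1|^2)$. As $q$ is even and constant on classes, the energy of the difference is bounded by
$$C\langle q(hD)z_n^J(0),z_n^J(0)\rangle\longrightarrow C\int q\,d\mu_0^J=0.$$
The initial data are thus at distance $o(1)$ from $\mathcal S_h\times\mathcal S_h$, and Steps I--III give $\mu_0=0$.
\end{proof}

\section{Convergence of the discrete controls}\label{S6}

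In this section we assume that the boundary of each $\Gamma_F$ has zero surface measure. Let $\varphi_k=2^{d/2}\prod_j\sin(k_jx_j)$, where $k_j/\pi$ are positive integers. The restrictions to $\Omega_h$ of those $\varphi_k$ with all $k_j<\pi/h$ form an orthonormal basis of eigenvectors of $-\Delta_h$, with frequencies $\lambda_h^k=\lambda(hk)/h$. Let $y^{i,k}$ and $y_h^{i,k}$ be the coefficients of $y^i$ and $y_h^i$ in these bases, the latter extended by zero.

\begin{theorem}\label{ThConv}
In any of the cases of Theorem \ref{ThObs}, suppose that
\begin{equation}\label{data}
(y_h^{0,k})_k\to(y^{0,k})_k,\qquad(y_h^{1,k}/\lambda_h^k)_k\to(y^{1,k}/|k|)_k\qquad\text{strongly in }\ell^2.
\end{equation}
Then the controls $f_h$ obtained by minimizing (\ref{Jh}) converge strongly in $L^2((0,T)\times\partial\Omega)$ to the HUM control $\tilde f\mathbf 1_\Gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThConv}]
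\textbf{Step I - Approximation of smooth solutions.} Let $u$ be a solution of (\ref{adjoint}) involving finitely many $\varphi_k$. Let $u_h$ and $\check u_h$ solve (\ref{scheme}), with data at $t=T$ given respectively by the coarse interpolants and by the nodal values of $(u(T),u_t(T))$.

The solution $\check u_h$ is obtained from $u$ by replacing finitely many frequencies $|k|$ by $\lambda_h^k$. Hence $\mathcal E_h(\check u_h)\to\mathcal E(u)$ and $\partial_\nu^h\check u_h\to\mathbf 1_\Gamma\partial_\nu u$ in $L^2$. The two sets of data differ by $O(h^2)$ at every node, so $\mathcal E_h(u_h-\check u_h)=O(h^2)$. Using the trivial bound $\mathcal O_h\leq Ch^{-1}\mathcal E_h$ and (\ref{data}), we obtain
\begin{equation}\label{consistency}
\mathcal E_h(u_h)\to\mathcal E(u),\qquad\partial_\nu^hu_h\to\mathbf 1_\Gamma\partial_\nu u\ \text{ in }L^2,\qquad L_h(u_h)\to L(u).
\end{equation}

\textbf{Step II - The weak limit is the HUM control.} By (\ref{EL}), (\ref{data}) and (\ref{obsh}),
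$$\|f_h\|_{L^2}^2=L_h(\tilde u_h)\leq C\,\mathcal E_h(\tilde u_h)^{1/2}\leq C\|f_h\|_{L^2}.$$
So $f_h$ and $\mathcal E_h(\tilde u_h)$ are bounded. Along a subsequence, $f_h\rightharpoonup f$ in $L^2$. We may also assume that the coefficients of $A_h\tilde u_h(0)$ and $\tilde u_{h,t}(0)$ converge weakly in $\ell^2$, and their limits define a finite energy solution $\tilde u$ of (\ref{adjoint}). The computation following (\ref{centered}) shows that $f=\mathbf 1_\Gamma\partial_\nu\tilde u$.

Taking $u_h$ as a test function in (\ref{EL}) and using (\ref{consistency}), we get (\ref{duality}) for all finite sums $u$. By density it holds for all finite energy solutions. Thus $f$ is a control and a normal derivative of a solution of (\ref{adjoint}), so it is the HUM control. In particular, the whole family converges weakly.

\textbf{Step III - Strong convergence.} The convergence in (\ref{data}) is strong, so
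$$\|f_h\|_{L^2}^2=L_h(\tilde u_h)\to L(\tilde u)=\|f\|_{L^2}^2.\qedhere$$
\end{proof}

\begin{remark}
The first two limits in (\ref{consistency}) hold for every $T$ and $\Gamma$. By density, (\ref{obsh}) therefore implies the continuous inequality (\ref{obs}) in the same time. Hence the thresholds in (b) and (c) cannot be lowered. The same is true of (a) for $d\leq3$, whenever $T_0$ is the minimal time of the continuous problem.
\end{remark}

\section{Final comments and open problems}\label{S7}

\begin{itemize}
\item For $d\geq4$ and a general $\Gamma$, we do not know whether the factor $1/\kappa_d$ is necessary. We have used only two of the $2^d$ frequencies in each class.
\item For interpolation on triangles we have treated only the whole boundary. Reflection in a side changes the direction of the diagonals, and (\ref{alias}) fails near the unobserved part of the boundary.
\item The constant in (\ref{obsh}) is obtained by contradiction. Its growth as $T$ decreases to $T_0$ is not known.
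\item Our results concern the semi-discrete scheme. The leapfrog time discretization increases the group velocities without changing their directions, so we expect the same times under the usual stability condition.
\item The method uses that rays are straight lines and that the boundary is aligned with the grid. Finding the minimal time of the two-grid algorithm in curved domains, or for variable coefficients, remains open.
\end{itemize}

\end{document}
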